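\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\expit}{\mathrm{expit}}
\newcommand{\logit}{\mathrm{logit}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dto}{\xrightarrow{d}}
\allowdisplaybreaks

\title{The exact efficiency bound for transporting aggregate trial results in causally interpretable meta-analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In evidence synthesis, some trials supply individual participant data (IPD), whereas the other trials and the target population supply only means and variances. Under a logistic outcome model and a log-linear model for trial membership, Le et al.\ (2024) obtained asymptotically normal estimators of the treatment effects in the target population. In this paper, we determine the best precision achievable from these data. We give an explicit estimator and prove that it is locally asymptotically minimax among all estimators, with no smoothness condition on the covariate distribution. Its asymptotic variance can be smaller than that of the earlier estimator by an arbitrarily large factor. The lower bound rests on a general theorem that identifies the limit experiment generated by an exactly reported sum of independent observations from an arbitrary distribution. The theorem also gives the exact pointwise efficiency bound. Our estimator attains that bound whenever the non-integer covariates have a distribution that is not singular. Without this condition the pointwise bound can be smaller, and we show by an example that no estimator then attains it at every distribution.
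\end{abstract}

\section{Introduction}

Causally interpretable meta-analysis standardizes each trial to one target population before the trials are pooled \citep{vo2019,dahabreh2020}. Standardization is easy with individual participant data (IPD). Often, however, several trials and the target population are known only through aggregate data (AD).

Matching-adjusted indirect comparison \citep{signorovitch2010} and multilevel network meta-regression \citep{phillippo2020} are the usual responses. Building on the former, \citet{le2024} model trial membership, reweight an IPD trial to recover the outcome model of each AD trial, and reweight again to reach an external target; see also \citet{vo2025}. Their main theoretical result is that the estimator is asymptotically normal and that, by their Proposition~1, its sandwich variance can be estimated from the available data. This leaves open how small the variance could be.

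Related work gives partial answers. \citet{zhang2020}, \citet{sheng2026} and \citet{huang2026} assign a Gaussian working likelihood to the summaries and find the best member of a family of estimators. The last two papers allow the populations to differ. \citet{roma2026} derive an efficiency bound for transporting one IPD trial, with the target summaries held fixed. The closest lower bound with random summaries is the convolution theorem of \citet{hu2022}. It concerns regular asymptotically linear estimators, requires the summarized parameter to be equal in the two populations, and assumes a regularity condition on the density of the summary. In our setting the populations differ, each AD trial has its own unknown parameters, and the summaries mix counts with continuous statistics.

The obstacle to a general lower bound is that a central limit theorem for a summary does not determine the information in it. If a covariate takes the values $1,\sqrt2,\sqrt3$, its exact sample mean reveals the whole histogram, although that mean is asymptotically normal.

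In this paper, we solve the efficiency problem in the model of \citet{le2024}. First, we construct an estimator with an explicit, consistently estimable covariance matrix $V$ (Theorem~\ref{thm:est}). Second, we identify the information in a reported sum for an arbitrary distribution (Theorem~\ref{thm:sum}). Third, we prove that $V$ is the local minimax bound at every distribution in the model, and we find the exact pointwise bound $V^*$, which equals $V$ under a weak condition (Theorem~\ref{thm:opt}). Fourth, we show that the gain over the earlier estimator is unbounded, and that attaining $V^*$ everywhere is in general impossible (Propositions~\ref{prop:gain} and~\ref{prop:imp}). The estimator applies the optimal weighting principle of \citet{hansen1982}. The main novelty lies in the lower bounds.

The paper is organized as follows. Section~\ref{sec:main} presents the estimator and its asymptotic theory, Section~\ref{sec:ex} gives two examples, and Section~\ref{sec:disc} discusses limitations. All proofs are in the Supplementary Materials at the end of the paper.

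\section{Efficient estimation of transported treatment effects under limited access to data}\label{sec:main}

\subsection{Causal estimands and identification}

Trials $S=1,\ldots,K$ study a binary treatment $X$ and a binary outcome $Y$, with baseline covariates $L$. Trials $Z+1,\ldots,K$ provide IPD, where $0\le Z<K$, and $S=0$ is the target population. Write $Y(x,s)$ for the outcome under the version of treatment $x$ used in trial $s$. The estimand is $\theta=(\theta_1,\ldots,\theta_K)^\top$, where
\[
\theta_s=\logit\, P_{s1}-\logit\, P_{s0},\qquad P_{sx}=\E\{Y(x,s)\mid S=0\}.
\]
We keep the causal assumptions of \citet{le2024}:
\begin{itemize}
\item[(A1)] $Y(x,s)$ is independent of $S$ given $L$.
\item[(A2)] Every population has positive probability given $L$.
\item[(A3)] $Y=Y(x,s)$ when $(X,S)=(x,s)$.
\item[(A4)] Each trial randomizes $X$ with a known probability in $(0,1)$, independently of $L$ and the potential outcomes.
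\end{itemize}
They give $P_{sx}=\E\{q_{sx}(L)\mid S=0\}$, where $q_{sx}(l)=\E(Y\mid X=x,L=l,S=s)$.

The covariates lie in $\mathcal L_1\times\cdots\times\mathcal L_p$, where each $\mathcal L_r$ is a nondegenerate interval or a set of integers. Let $t(l)$ list the coordinates $l_r$ and their squares, omitting the square if $\mathcal L_r$ has two points. The \emph{AD groups} are the target sample $c=0$ and the trial arms $c=(j,x)$, for $1\le j\le Z$ and $x=0,1$. Put $T_0=t(L)$ and $T_{jx}=(t(L),Y)$. Conditionally on the sample sizes, the data consist of the following independent parts:
\begin{itemize}
\item[(D1)] $N$ independent records $O=(L,S,X,Y)$ from the pooled IPD trials.
\item[(D2)] For each AD group $c$, the mean $\bar T_c$ of $n_c$ independent copies of $T_c$.
\end{itemize}
Thus (D2) is equivalent to the usual table of covariate means, covariate variances and event rates. We assume $n_c/N\to\rho_c\in(0,\infty)$, and write $\bar T$ for the stacked means.

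The statistical models are also those of \citet{le2024}:
\begin{align}
q_{sx}(l)&=\expit(\phi_{0s}+\phi_{1s}x+\phi_2^\top l+x\phi_3^\top l),\label{eq:out}\\
\frac{\P(S=s\mid L)}{\P(S=k\mid L)}&=\exp\{\beta_{sk}^{(0)}+\beta_{sk}^\top h(L)\},\qquad 0\le s\le Z<k.\label{eq:mem}
\end{align}
Here $h$ is a subvector of $t$; they focus on $h(l)=l$.

We use a parametrization familiar from case-control studies \citep{prentice1979}. Let $G$ be the law of $L$ in the pooled IPD trials, and write $Gf=\int f\,dG$. Dividing two instances of \eqref{eq:mem} shows that $\pi_k(l)=\P(S=k\mid L=l,S>Z)$ follows a multinomial logistic model in $h(l)$, with reference category $K$ and coefficients $\alpha$. By Bayes' rule, $L$ has law $\bar w_s\,dG$ in population $s\le Z$, where
\[
w_s(l)=\pi_K(l)\exp\{\beta_s^\top h(l)\},\qquad \bar w_s=w_s/Gw_s,\qquad \beta_s=\beta_{sK}.
\]
The parameter is $\omega=(G,\eta)$ with $\eta=(\lambda,\nu)$. The vector $\lambda$ contains $\alpha,\phi_2,\phi_3$ and $(\phi_{0k},\phi_{1k})$ for $k>Z$. The vector $\nu$ contains $\beta_0,\ldots,\beta_Z$ and $(\phi_{0j},\phi_{1j})$ for $j\le Z$. The model consists of all $\omega$ satisfying two conditions:
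\begin{itemize}
\item[(R1)] The covariance matrix of $t(L)$ under $G$ is nonsingular.
\item[(R2)] For some $c_0>0$, the function $W(l)=e^{c_0(|l|+|h(l)|)}\{1+\sum_{s=0}^Z w_s(l)^2\}$ is $G$-integrable.
\end{itemize}
Condition (R2) is automatic for bounded covariates. Apart from these conditions, $G$ is arbitrary. With $W$ fixed at $\omega$, the neighbourhoods of $\omega$ in the model are
\[
\mathcal U_\varepsilon(\omega)=\Big\{\omega':\int W\,d|G'-G|+|\eta'-\eta|<\varepsilon\Big\},
\]
and convergence $\omega_N\to\omega$ refers to them.

For a group $c$ drawn from population $s$, put $\tau_c(l)=\E(T_c\mid L=l)$, so that $\tau_0=t$ and $\tau_{jx}=(t,q_{jx})$. Then
\begin{equation}\label{eq:m}
m_c(\omega):=\E T_c=G(\bar w_s\tau_c),\qquad P_{sx}(\omega)=G(\bar w_0q_{sx}).
\end{equation}
We stack the $m_c$ into $m(\omega)$.

\subsection{Stage 1: preliminary estimation}

\textbf{Step 1 --} Let $\hat G$ be the empirical law of $L$ in the pooled IPD. Obtain $\hat\lambda$ by maximum likelihood, from the multinomial regression of $S$ and the logistic regression of $Y$.

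\textbf{Step 2 --} For $s=0,\ldots,Z$, choose $\tilde\beta_s$ so that $\hat G(\bar w_sh)$ equals the reported mean of $h(L)$ in population $s$.

\textbf{Step 3 --} For $j=1,\ldots,Z$, choose $(\tilde\phi_{0j},\tilde\phi_{1j})$ so that $\hat G(\bar w_jq_{jx})$ equals the reported event rate in each arm $x$.

Steps 2 and 3 adapt the moment matching of \citet{le2024} to the pooled IPD. Write $\tilde\omega=(\hat G,\hat\lambda,\tilde\nu)$. If a step has no solution, $\tilde\omega$ may be defined arbitrarily.

\subsection{Stage 2: transporting and correcting the treatment effects}

The residual $\bar T-m(\tilde\omega)$ contains unused information, namely the unmatched second moments and the chance imbalance between the arms of each AD trial. We use it to correct $\theta(\tilde\omega)$.

Let $M_\lambda,M_\nu$ and $D_\lambda,D_\nu$ be the Jacobians of $m$ and of $\theta$ at fixed $G$. Let $e(O)$ be the score for $\lambda$ in Step~1, and put $J=\E(ee^\top)$. Stack the functions
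\[
\xi_c=\bar w_s(\tau_c-m_c),\qquad
\zeta_s=\bar w_0\sum_{x=0}^1(2x-1)\frac{q_{sx}-P_{sx}}{P_{sx}(1-P_{sx})}
\]
into vectors $\xi$ and $\zeta$, and define
\[
\psi_m=\xi(L)+M_\lambda J^{-1}e(O),\qquad \psi_\theta=\zeta(L)+D_\lambda J^{-1}e(O).
\]
Let $\Sigma$ be block diagonal with blocks $\Var(T_c)/\rho_c$, and put
\begin{gather*}
\Omega=\Sigma+\E(\psi_m\psi_m^\top),\qquad C=\E(\psi_\theta\psi_m^\top),\\
Q=(M_\nu^\top\Omega^{-1}M_\nu)^{-1},\qquad R=D_\nu-C\Omega^{-1}M_\nu .
\end{gather*}
The inverses exist (Section~\ref{app:est}). Finally, define
\begin{equation}\label{eq:BV}
B=C\Omega^{-1}+RQM_\nu^\top\Omega^{-1},\qquad
V=\E(\psi_\theta\psi_\theta^\top)-C\Omega^{-1}C^\top+RQR^\top .
\end{equation}
All these matrices are functions of $\omega$ and the $\rho_c$. Let $\hat B$ and $\hat V$ be their values at $\tilde\omega$ and $n_c/N$. In particular, unreported covariances are recovered by reweighting the IPD, as in \citet{le2024}. The proposed estimator is
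\begin{equation}\label{eq:est}
\hat\theta=\theta(\tilde\omega)+\hat B\{\bar T-m(\tilde\omega)\}.
\end{equation}

\subsection{Asymptotic inference}

\begin{theorem}\label{thm:est}
Let $\omega$ be in the model, and let the data be generated under any sequence $\omega_N\to\omega$. Then $\sqrt N\{\hat\theta-\theta(\omega_N)\}\dto\cN\{0,V(\omega)\}$, and $\hat V\to V(\omega)$ in probability.
\end{theorem}

Hence $\hat V/N$ gives Wald intervals and the covariance matrix needed to pool $\hat\theta_1,\ldots,\hat\theta_K$ in a random-effects model. The first two terms of $V$ have the form of the bound of \citet{hu2022}. The last term is the price of the parameters specific to the AD populations.

\subsection{The information in a reported sum}

This subsection is independent of the meta-analysis model. Let $O_1,O_2,\ldots$ be independent with an arbitrary law $P$, let $T$ be a measurable $\R^d$-valued function, and put $U_n=\sum_{i\le n}T(O_i)$. For $f$ in $L^2_0(P)$, the space of square-integrable functions with mean zero, write $f^{[n]}=\sum_{i\le n}f(O_i)$. Define
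\[
\cH=\{f\in L^2_0(P):\ \text{for every $n$, $f^{[n]}$ is almost surely a measurable function of $U_n$}\}.
\]
This is a closed linear subspace. Let $\Pi$ be the orthogonal projection onto it.

\begin{theorem}\label{thm:sum}
Let $f\in L^2_0(P)$.
\begin{itemize}
\item[(a)] The sequence $n^{-1}\|\E(f^{[n]}\mid U_n)\|^2$ is nonincreasing and converges to $\|\Pi f\|^2$.
\item[(b)] Suppose that $\int\{\sqrt n(\sqrt{dP_n}-\sqrt{dP})-\frac12f\sqrt{dP}\}^2\to0$. Let $\Lambda_n$ be the likelihood ratio of the law of $U_n$ under $P_n^{\otimes n}$ to its law under $P^{\otimes n}$. Then
\[
\log\Lambda_n=n^{-1/2}(\Pi f)^{[n]}-\tfrac12\|\Pi f\|^2+o_P(1).
\]
\item[(c)] Suppose that $T$ takes values in $\mathbb Z^{d_1}\times\R^{d_2}$ and $\E|T|^2<\infty$. If the law of some $U_m$ is not singular with respect to the product of counting and Lebesgue measure, then $\cH=\{y^\top(T-\E T):y\in\R^d\}$.
\end{itemize}
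\end{theorem}

Parts (a) and (b) place no condition on $P$ or $T$. They say that a sum retains the part of the score that can be computed from it exactly, and asymptotically nothing else.

The monotonicity in (a) is a consequence of the maximal correlation inequality of \citet{dembo2001}, which \citet{courtade2016} and \citet{johnson2020} apply to Fisher information. Our proof refines the Hoeffding decomposition argument behind that inequality to identify the limit. Inference given a sample mean was studied under regularity conditions by \citet{clarke1995}. We know of no earlier version of the limit in (a), or of (b), for arbitrary distributions.

\subsection{Optimality}

Consider directions $u=(g,a,v)$, with $g$ bounded and $Gg=0$, and the local perturbations
\[
\omega_N(u)=\big((1+g/\sqrt N)G,\ \lambda+a/\sqrt N,\ \nu+v/\sqrt N\big).
\]
An estimator $\tilde\theta$ is \emph{regular at $\omega$} if $\sqrt N[\tilde\theta-\theta\{\omega_N(u)\}]$ has the same limit law under $\omega_N(u)$ for all $u$. An IPD record has score $f_u=g(L)+a^\top e(O)$ in direction $u$. Let $f_{c,u}$ be the score of one unobserved record in group $c$, and let $\Pi_c$ be the projection of Theorem~\ref{thm:sum} for $T_c$. With $\dot\theta(u)$ the derivative of $\theta$ in direction $u$, define a matrix $V^*$ by
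\begin{equation}\label{eq:Vstar}
b^\top V^*b=\sup_{u\ne0}\frac{\{b^\top\dot\theta(u)\}^2}{I^*(u)},\qquad
I^*(u)=\E f_u^2+\sum_c\rho_c\|\Pi_cf_{c,u}\|^2 .
\end{equation}
A loss $\ell\ge0$ is \emph{subconvex} if its sublevel sets are closed, convex and symmetric about zero.

\begin{theorem}\label{thm:opt}
Let $\omega$ be any point of the model.
\begin{itemize}
\item[(a)] For every bounded continuous subconvex loss $\ell$,
\[
\lim_{\varepsilon\downarrow0}\liminf_{N\to\infty}\ \inf_{\tilde\theta}\sup_{\omega'\in\mathcal U_\varepsilon(\omega)}\E_{\omega'}\ell\big[\sqrt N\{\tilde\theta-\theta(\omega')\}\big]=\E\,\ell\{\cN(0,V)\},
\]
where the infimum is over all estimators based on (D1) and (D2). The estimator $\hat\theta$ attains this value, even with $\limsup$ in place of $\liminf$.
\item[(b)] The matrix $V-V^*$ is positive semidefinite. The limit law of any estimator regular at $\omega$ is the convolution of $\cN(0,V^*)$ with a probability measure. Some estimator, which may depend on $\omega$, is regular at $\omega$ with limit $\cN(0,V^*)$.
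\item[(c)] We have $V^*=V$ under the following condition.
\begin{itemize}
\item[(C)] Either all $\mathcal L_r$ are sets of integers, or the joint law under $G$ of the interval-valued covariates is not singular with respect to Lebesgue measure.
\end{itemize}
\end{itemize}
\end{theorem}

Under (C), which covers the usual mixtures of binary, count and continuous covariates, $\hat\theta$ is therefore efficient in both the minimax and the convolution sense. Part (a) does not need (C).

\begin{remark}
Rounding $\bar T$ with error $o(N^{-1/2})$ changes neither Theorem~\ref{thm:est} nor Theorem~\ref{thm:opt}(a). It does not affect the limit of $\hat\theta$, and it cannot lower the minimax risk.
\end{remark}

\begin{remark}
We use the assumption that $h$ is a subvector of $t$ only to show that $M_\nu$ has full column rank and that $\tilde\nu$ is $\sqrt N$-consistent along sequences $\omega_N\to\omega$. Theorems~\ref{thm:est} and~\ref{thm:opt} hold for any other polynomial $h$, such as one with interactions, and any preliminary estimator for which these two properties hold.
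\end{remark}

\section{Two analytic examples}\label{sec:ex}

\subsection{The gain over the weighting estimator}

Take one AD trial and one IPD trial ($Z=1$, $K=2$), and one binary covariate with $h(l)=l$. Suppose that $\P(L=1)=1/2$ in all populations. Suppose also that $q_{sx}(0)=\epsilon$ and $q_{sx}(1)=1-\epsilon$ for all $s$ and $x$, where $0<\epsilon<1/2$.

\begin{proposition}\label{prop:gain}
In this example, the asymptotic variance of the estimator of $\theta_1$ of \citet{le2024} is at least $V_{11}/\{4\epsilon(1-\epsilon)\}$.
\end{proposition}

The factor is $25/9$ at $\epsilon=0.1$, and it diverges as $\epsilon\to0$. The gain comes from adjusting the AD trial for chance imbalance, using only its published arm-level means.

\subsection{The pointwise bound cannot be attained everywhere}

One might hope for a single estimator that attains $V^*$ at every distribution, with or without (C). Take $Z=0$, $K=1$, one covariate in $[0,2]$, and $h(l)=l$. Fix $\eta$ so that $\beta_0=0$, $q_{10}(l)=1/2$ and $q_{11}(l)=\expit(l-1)$. Let $\mathcal A$ be the set of purely atomic laws $G$ satisfying (R1) whose atoms are linearly independent over the rationals.

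\begin{proposition}\label{prop:imp}
In this example, $V^*(G)<V(G)$ for every $G\in\mathcal A$ that is weakly close enough to the uniform law. No estimator is regular with limit $\cN\{0,V^*(G)\}$ at every $G\in\mathcal A$.
\end{proposition}

Thus the lower bound suggested by a Gaussian working likelihood can fail pointwise. The extra information lies in the arithmetic of the atoms, and it cannot be extracted for all such laws at once. The phenomenon and the construction are in the spirit of \citet{ritov1990}.

\section{Discussion}\label{sec:disc}

We have found the best asymptotic precision for transported treatment effects when some trials and the target population report only means and variances. It is attained by an explicit correction of a moment-matching estimator. Theorem~\ref{thm:sum} applies to any setting in which sums are released in place of records.

The results assume that both \eqref{eq:out} and \eqref{eq:mem} are correct. Without a membership model, a few moments do not in general determine the target effect, and one must turn to partial identification \citep{bounds2026}. We have also kept the number of trials fixed and the sample sizes comparable. Medians, and rounding to a fixed precision, are not covered. Finally, our results are asymptotic, and we have not studied finite-sample performance.

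\appendix
\section*{Supplementary Materials}

\section{Proof of Theorem~\ref{thm:est}}\label{app:est}

\paragraph{Invertibility.}
The covariate laws of all populations are equivalent to $G$, and $0<q_{sx}<1$. By (R1) and (A4), $J$ and $\Sigma$ are therefore positive definite, and so is $\Omega$.

Suppose that $M_\nu v=0$. The rows for $h$ give $\Var\{h(L)\mid S=s\}v_{\beta_s}=0$, so $v_{\beta_s}=0$. The rows for $Y$ then give
\[
G\{\bar w_jq_{jx}(1-q_{jx})\}(v_{\phi_{0j}}+xv_{\phi_{1j}})=0,\qquad x=0,1.
\]
Hence $v=0$, and $Q$ exists. Put $\psi=\psi_\theta-B\psi_m$. Direct multiplication in \eqref{eq:BV} gives
\begin{equation}\label{eq:alg}
BM_\nu=D_\nu,\qquad \Omega B^\top=C^\top+M_\nu QR^\top,\qquad V=\E(\psi\psi^\top)+B\Sigma B^\top .
\end{equation}

\paragraph{Envelopes.}
For some constant $c_1$,
\[
w_s(l;\eta')\le w_s(l;\eta)\exp\{c_1|\eta'-\eta|(1+|h(l)|)\}.
\]
The derivatives in $\eta'$ of $\log w_s$, $\log\pi_k$ and $q_{sx}$ are bounded by polynomials in $l$. Every integrand used in Section~\ref{sec:main} to define the estimator and its variance contains at most two weights. On a small ball around $\eta$, each such integrand and its derivative in $\eta'$ are therefore bounded by a constant times $W$. So are the squares of $w_s$, $w_s\tau_c$, $w_0q_{sx}$ and $e$.

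It follows that $B$ and $V$ are continuous at $\omega$. Moreover, $W$ is uniformly integrable under $(G_N)$. The weak law for triangular arrays thus holds for these integrands, uniformly on the ball because they are Lipschitz in $\eta'$ with constant proportional to $W$. Lindeberg's condition holds for $\psi_m$, $\psi_\theta$, $e$ and the $T_c$.

\paragraph{Preliminary estimators.}
Let $\mathbb P_N$ denote the IPD average, and evaluate population quantities at $\omega_N$. The log likelihood of Step~1 is concave. After division by $N$, its gradient at $\lambda_N$ is $O_p(N^{-1/2})$, and its Hessian converges locally uniformly to a continuous limit that equals $-J$ at $\lambda$. Hence $\hat\lambda$ exists with probability tending to one, and
\[
\hat\lambda-\lambda_N=J^{-1}\mathbb P_Ne+o_p(N^{-1/2}).
\]
Step~2 minimizes the convex function $\beta\mapsto\log\hat G(\hat\pi_Ke^{\beta^\top h})-\beta^\top\bar h_s$, where $\bar h_s$ is the reported mean. Its gradient at the true value is $O_p(N^{-1/2})$, and its limiting Hessian there is $\Var\{h(L)\mid S=s\}$. In Step~3, each equation is increasing in $\phi_{0j}+x\phi_{1j}$, has a positive limiting derivative, and holds up to $O_p(N^{-1/2})$ at the true value. The same argument gives $\tilde\nu-\nu_N=O_p(N^{-1/2})$. By the uniform weak law, $\hat B$ and $\hat V$ are consistent.

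\paragraph{Expansion.}
Expand in $\eta$ at fixed $\hat G$, and then apply the delta method to the ratios in \eqref{eq:m} at $\eta_N$. This gives
\begin{align*}
m(\tilde\omega)-m(\omega_N)&=\mathbb P_N\psi_m+M_\nu(\tilde\nu-\nu_N)+o_p(N^{-1/2}),\\
\theta(\tilde\omega)-\theta(\omega_N)&=\mathbb P_N\psi_\theta+D_\nu(\tilde\nu-\nu_N)+o_p(N^{-1/2}).
\end{align*}
Insert these in \eqref{eq:est}. The terms in $\tilde\nu$ cancel because $BM_\nu=D_\nu$, leaving
\[
\hat\theta-\theta(\omega_N)=\mathbb P_N\psi+B\{\bar T-m(\omega_N)\}+o_p(N^{-1/2}).
\]
The two terms are independent and centred. The Lindeberg theorem and \eqref{eq:alg} complete the proof. \qed

\section{Proof of Theorem~\ref{thm:sum}}

\paragraph{Part (a).}
Define operators $A_n$ on $L^2_0(P)$ by $(A_nf)(O_1)=\E\{\E(f^{[n]}\mid U_n)\mid O_1\}$. By exchangeability,
\[
\langle g,A_nf\rangle=n^{-1}\E\{\E(g^{[n]}\mid U_n)\,\E(f^{[n]}\mid U_n)\}.
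\]
Thus $A_n$ is self-adjoint and $0\le A_n\le\mathrm{Id}$. Fix $f$, and put
\[
\Phi_n=n^{-1/2}\E(f^{[n]}\mid U_n),\qquad i_n=\|\Phi_n\|^2=\langle f,A_nf\rangle .
\]
The variable $\Phi_n$ is a centred symmetric function of $O_1,\ldots,O_n$. Let $v_r$ be the total variance of the terms of order $r$ in its Hoeffding decomposition. Then $\sum_{r\ge1}v_r=i_n$, and
\[
v_1=n\|\E(\Phi_n\mid O_1)\|^2=\|A_nf\|^2 .
\]
For $m<n$, put $\Phi_{n,m}=\E(\Phi_n\mid O_1,\ldots,O_m)$. Since $\binom mr/\binom nr\le(m/n)^r$,
\[
\|\Phi_{n,m}\|^2=\sum_{r\ge1}v_r\frac{\binom mr}{\binom nr}\le\frac mn\Big\{v_1+\frac mn(i_n-v_1)\Big\}.
\]
Because $U_n-U_m$ is independent of $O_1,\ldots,O_m$, the variable $\Phi_{n,m}$ is a function of $U_m$. Exchangeability therefore gives
\[
i_n=n^{-1/2}\E(\Phi_nf^{[n]})=\frac{\sqrt n}{m}\E(\Phi_{n,m}f^{[m]})=\sqrt{\frac nm}\;\E(\Phi_{n,m}\Phi_m).
\]
By the Cauchy--Schwarz inequality,
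\begin{equation}\label{eq:key}
i_n^2\le i_m\Big\{\|A_nf\|^2+\frac mn\big(i_n-\|A_nf\|^2\big)\Big\}.
\end{equation}
The expression in braces is at most $i_n$, so $i_n\le i_m$. The positive operators $A_n$ thus decrease, and they converge strongly to an operator $A$ with $0\le A\le\mathrm{Id}$.

In \eqref{eq:key}, let $n\to\infty$ and then $m\to\infty$. This gives $\langle f,Af\rangle^2\le\langle f,Af\rangle\|Af\|^2$, and hence $\langle f,Af\rangle\le\|Af\|^2$. The reverse inequality holds because $0\le A\le\mathrm{Id}$. As $f$ was arbitrary, $A=A^2$, so $A$ is an orthogonal projection.

Finally, $Af=f$ if and only if $i_n=\|f\|^2$ for all $n$. This says that $\|\E(f^{[n]}\mid U_n)\|=\|f^{[n]}\|$ for all $n$, that is, $f\in\cH$. Hence $A=\Pi$.

\paragraph{Part (b).}
Put $\sigma^2=\|\Pi f\|^2$, $\Delta_n=n^{-1/2}(\Pi f)^{[n]}$ and $\gamma(z)=\exp(z-\sigma^2/2)$. The variable $\Delta_n$ is a function of $U_n$, and $\Delta_n\dto\Delta\sim\cN(0,\sigma^2)$ under $P$. By tightness, it suffices to show that $\Lambda_n-\gamma(\Delta_n)\to0$ in probability.

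First suppose that $f$ is bounded and $dP_n=(1+f/\sqrt n)\,dP$. Then
\[
\Lambda_n=\E\Big[\prod_{i\le n}\{1+f(O_i)/\sqrt n\}\Bigm|U_n\Big].
\]
Fix an integer $k$. Split the sample into $\lfloor n/k\rfloor$ blocks of size $k$ and fewer than $k$ remaining observations. Conditioning on the block sums and the remaining observations, rather than on $U_n$, can only increase the second moment. The product over one block is $1+n^{-1/2}f^{[k]}$ plus a centred remainder that is uniformly $O(n^{-1})$. By independence of the blocks,
\[
\E\Lambda_n^2\le\{1+ki_k/n+O(n^{-3/2})\}^{\lfloor n/k\rfloor}(1+\|f\|^2/n)^k\longrightarrow e^{i_k}.
\]
Letting $k\to\infty$ and using (a), we obtain
\[
\limsup_n\E\Lambda_n^2\le e^{\sigma^2}=\E\gamma(\Delta)^2 .
\]
Since $\langle f,\Pi f\rangle=\sigma^2$, Le Cam's third lemma gives $\Delta_n\dto\cN(\sigma^2,\sigma^2)$ under $P_n$. For every bounded continuous $\chi$, it follows that $\E\{\Lambda_n\chi(\Delta_n)\}\to\E\{\gamma(\Delta)\chi(\Delta)\}$. Expanding the square,
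\[
\limsup_n\E\{\Lambda_n-\chi(\Delta_n)\}^2\le\E\{\gamma(\Delta)-\chi(\Delta)\}^2 .
\]
Take $\chi=\min(\gamma,M)$ and let $M\to\infty$. This proves the claim in the special case.

In general, choose a bounded $f'\in L^2_0(P)$ close to $f$, and put $dP_n'=(1+f'/\sqrt n)\,dP$. Use primes for the corresponding quantities. Passing to a statistic contracts $L^1$ distance, and squared Hellinger distance is subadditive over products. Hence
\[
\E|\Lambda_n-\Lambda_n'|\le\|P_n^{\otimes n}-P_n'^{\otimes n}\|_1\le2\Big\{n\int(\sqrt{dP_n}-\sqrt{dP_n'})^2\Big\}^{1/2}\longrightarrow\|f-f'\|.
\]
Also $\|\Delta_n-\Delta_n'\|\le\|f-f'\|$ and $|\sigma-\sigma'|\le\|f-f'\|$. Letting $f'\to f$ proves (b). The argument applies along any sequence of sample sizes tending to infinity.

\paragraph{Part (c).}
The centred linear functions of $T$ clearly belong to $\cH$. Conversely, let $f\in\cH$, and write $f^{[n]}=F_n(U_n)$. Densities below are with respect to the product of counting and Lebesgue measure.

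Choose a Borel set $E$ with $\kappa=\P(U_m\in E)>0$, on which the law of $U_m$ has a bounded density $p_0$. For $k\ge0$, the measure $\P(U_m\in E,\,U_{m+k}\in\cdot)$ has mass $\kappa$ and a bounded density $p_k$. Define
\[
\varphi(z,y)=\E e^{izf+iy^\top T},\qquad
\varphi_E(z,y)=\E\{1(U_m\in E)\,e^{izf^{[m]}+iy^\top U_m}\}.
\]
For fixed $z\in\R$, the function $e^{izF_{m+k}}p_k$ has Fourier transform $\varphi_E(z,\cdot)\varphi(z,\cdot)^k$. Plancherel's theorem gives
\[
\|p_k\|_2\le\|p_0\|_2\,\sup_y|\varphi(z,y)|^k .
\]
By Markov's inequality, $p_k$ gives mass at least $\kappa/2$ to a ball of radius $O(k)$, whose measure is $O(k^d)$. By the Cauchy--Schwarz inequality, $\|p_k\|_2$ is therefore at least a constant times $k^{-d/2}$. Hence $\sup_y|\varphi(z,y)|=1$.

This supremum is attained. Indeed, $|\varphi|^m\le|\varphi_E|+1-\kappa$. The function $\varphi_E(z,\cdot)$ is periodic in the first $d_1$ coordinates, and vanishes at infinity in the others by the Riemann--Lebesgue lemma.

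The set $\{(z,y):|\varphi(z,y)|=1\}$ consists of the pairs for which $e^{izf+iy^\top T}$ is almost surely constant. It is a closed subgroup of $\R^{1+d}$, so it is the sum of a linear subspace and a countable group. We have shown that its projection on the first coordinate is all of $\R$. The subspace must therefore contain a vector $(1,y)$. The characteristic function of $f+y^\top T$ then has modulus one everywhere, so $f+y^\top T$ is almost surely constant. \qed

\section{Proof of Theorem~\ref{thm:opt}}

Along each path $\omega_N(u)$, the densities of single records are positive and continuously differentiable in the path parameter. Their Fisher information is continuous by the envelope bounds of Section~\ref{app:est}. The paths are therefore differentiable in quadratic mean \citep[Lemma~7.6]{vdv1998}, with scores $f_u$ and $f_{c,u}$ that are linear in $u$. Since $\E(e\mid L)=0$, differentiation under the integral in \eqref{eq:m} gives
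\begin{equation}\label{eq:der}
\dot m(u)=\E(\psi_mf_u)+M_\nu v,\qquad \dot\theta(u)=\E(\psi_\theta f_u)+D_\nu v .
\end{equation}
It also gives $\dot m_c(u)=\E\{(T_c-m_c)f_{c,u}\}$. Replacing each $\Pi_c$ in \eqref{eq:Vstar} by the projection on the span of $T_c-m_c$ thus yields
\[
I(u)=\E f_u^2+\dot m(u)^\top\Sigma^{-1}\dot m(u)\le I^*(u).
\]
Both quadratic forms are positive definite, because $J$ is nonsingular and $M_\nu$ has full column rank.

\begin{lemma}\label{lem:dual}
For every $b\in\R^K$, we have $\sup_{u\ne0}\{b^\top\dot\theta(u)\}^2/I(u)=b^\top Vb$.
\end{lemma}

\begin{proof}
By \eqref{eq:alg} and \eqref{eq:der},
\[
b^\top\dot\theta(u)=\E(b^\top\psi f_u)+b^\top B\dot m(u).
\]
The Cauchy--Schwarz inequality and the last identity in \eqref{eq:alg} bound the supremum by $b^\top Vb$.

For the reverse bound, note that $b^\top\psi$ has the form $g(L)+a^\top e$ with $g\in L^2_0(G)$. Take this $(g,a)$, and take $v=QR^\top b$. Then \eqref{eq:alg} gives
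\[
\dot m(u)=\{C^\top-(\Omega-\Sigma)B^\top+M_\nu QR^\top\}b=\Sigma B^\top b,
\]
so $b^\top\dot\theta(u)=I(u)=b^\top Vb$. By \eqref{eq:der}, both $\dot\theta$ and $I$ are continuous in $g\in L^2_0(G)$. We may therefore approximate $g$ by bounded functions.
\end{proof}

\paragraph{Part (b).}
By Lemma~\ref{lem:dual}, $\dot\theta$ is continuous for the norm $(I^*)^{1/2}$. Hence \eqref{eq:Vstar} defines a matrix $V^*$, and $V-V^*$ is positive semidefinite.

Apply the usual likelihood expansion to the IPD, and Theorem~\ref{thm:sum}(b) to each AD group with score $\sqrt{\rho_c}f_{c,u}$. By independence, the log likelihood ratio of the observed data under $\omega_N(u)$ against $\omega$ is
\begin{equation}\label{eq:lan}
\Delta_N(u)-\tfrac12I^*(u)+o_p(1),\qquad
\Delta_N(u)=N^{-1/2}\Big\{f_u^{[N]}+\sum_c(\Pi_cf_{c,u})^{[n_c]}\Big\}.
\end{equation}
Here $\Delta_N$ is linear in $u$, and $\Delta_N(u)\dto\cN\{0,I^*(u)\}$.

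We use the convolution and minimax theorems of \citet[Theorems~3.11.2 and~3.11.5]{vdvw1996}. They apply to experiments indexed by an inner product space that satisfy \eqref{eq:lan}, and to parameters with a continuous linear derivative $\dot\theta$. With $V^*$ as in \eqref{eq:Vstar}, the first theorem gives the convolution statement in (b). The second states that, for every estimator sequence and every subconvex $\ell$,
\begin{equation}\label{eq:lam}
\sup_{\mathcal F}\liminf_N\max_{u\in\mathcal F}\E_{\omega_N(u)}\ell\big(\sqrt N[\tilde\theta-\theta\{\omega_N(u)\}]\big)\ge\E\,\ell\{\cN(0,V^*)\},
\end{equation}
where $\mathcal F$ ranges over finite sets of directions.

For attainment, identify $u$ with $(f_u,(\Pi_cf_{c,u})_c)$ and complete the space under $I^*$. Each space $\cH$ is closed, so $\Delta_N$ extends to the completion and remains a function of the observed data. Let $u_s$ be the Riesz representer of $\dot\theta_s$. By Le Cam's third lemma, the estimator with coordinates $\theta_s(\omega)+N^{-1/2}\Delta_N(u_s)$ is regular at $\omega$ with limit $\cN(0,V^*)$.

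\paragraph{Part (c).}
We verify the hypothesis of Theorem~\ref{thm:sum}(c) for each $T_c$. If all covariates are integers, it holds with $m=1$.

Otherwise, the law of the interval-valued covariates has a nonzero absolutely continuous part in every group, because all covariate laws are equivalent to $G$. On these coordinates, the map
\[
(l,l')\mapsto(l_r+l_r',\ l_r^2+l_r'^2)_r
\]
has nonzero Jacobian almost everywhere. It therefore preserves absolute continuity. The law of a sum of two copies of $T_c$ thus dominates a nonzero measure whose marginal on the real coordinates is absolutely continuous. The remaining coordinates are integers, so this measure is absolutely continuous on $\mathbb Z^{d_1}\times\R^{d_2}$.

Theorem~\ref{thm:sum}(c) now gives $I^*=I$, and Lemma~\ref{lem:dual} gives $V^*=V$.

\paragraph{Part (a).}
Let $G^\circ$ be a compactly supported law on the covariate space whose interval-valued coordinates have a joint density. The points $\omega_\delta=((1-\delta)G+\delta G^\circ,\eta)$ belong to the model, satisfy (C), and converge to $\omega$ as $\delta\downarrow0$.

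Fix $\varepsilon$ and take $\delta$ small. Any finite set of local perturbations of $\omega_\delta$ lies in $\mathcal U_\varepsilon(\omega)$ for large $N$. Apply \eqref{eq:lam} and part (c) at $\omega_\delta$, to a sequence of estimators that approaches the infimum. The limit inferior in (a) is then at least $\E\,\ell[\cN\{0,V(\omega_\delta)\}]$. Letting $\delta\downarrow0$ gives the lower bound, because $V$ is continuous.

If the upper bound for $\hat\theta$ failed, there would be sample sizes $N_i\to\infty$ and points $\omega_i\to\omega$ at which its risk exceeds $\E\,\ell\{\cN(0,V)\}$ by a fixed amount. This contradicts Theorem~\ref{thm:est}. \qed

\section{Proof of Proposition~\ref{prop:gain}}

Write $q(l)$ for the common true outcome probability, and put $\varrho=\rho_{10}^{-1}+\rho_{11}^{-1}$. Let $\hat F_s$ be the empirical law of $L$ in population $s=0,1$. Let $\kappa_x(l)$ be the fraction of IPD records with $L=l$ that are in arm $x$, divided by the randomization probability of that arm.

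The membership model is saturated. The estimating equations of \citet{le2024} therefore reduce to
\[
\sum_l\hat F_1(l)\kappa_x(l)\hat q_{1x}(l)=\bar Y_{1x},\qquad
\hat P_{1x}=\sum_l\hat F_0(l)\hat q_{1x}(l).
\]
Here $\hat q_{1x}$ is consistent, while $\hat F_s-1/2$ and $\kappa_x-1$ are $O_p(N^{-1/2})$. Subtracting the two equations,
\[
\hat P_{1x}=\bar Y_{1x}+\sum_l\{\hat F_0(l)-\hat F_1(l)\}q(l)-\frac12\sum_l\{\kappa_x(l)-1\}q(l)+o_p(N^{-1/2}).
\]
The first sum does not depend on $x$, and the second depends only on the IPD. Up to $o_p(N^{-1/2})$, their estimator of $\theta_1$ is thus $4(\bar Y_{11}-\bar Y_{10})$ plus an independent term. Its asymptotic variance is at least $4\varrho$.

Throughout the model, since $L$ is binary,
\[
P_{1x}=\E(Y\mid X=x,S=1)+\{q_{1x}(1)-q_{1x}(0)\}\{\E(L\mid S=0)-\E(L\mid S=1)\}.
\]
At the given point the two covariate means agree. Hence $\dot\theta_1(u)=y^\top\dot m(u)$, where
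\[
y^\top\bar T=4\sum_x(2x-1)\{\bar Y_{1x}-(1-2\epsilon)\bar L_{1x}\}.
\]
Lemma~\ref{lem:dual} and the Cauchy--Schwarz inequality give $V_{11}\le y^\top\Sigma y=16\epsilon(1-\epsilon)\varrho$. \qed

\section{Proof of Proposition~\ref{prop:imp}}

\paragraph{The two bounds.}
Decompose any $f\in L^2_0(G)$ orthogonally as $f_1+f_2+f_3$, where $f_1$ is affine, $f_1+f_2$ is quadratic, and $f_3$ is orthogonal to all quadratics. The target score is $f=g+v(l-Gl)$, and
\[
\dot\theta(u)=G(\zeta f)+D_\lambda a,\qquad
I(u)=\|g\|^2+a^\top Ja+\rho_0(\|f_1\|^2+\|f_2\|^2).
\]
Here $g_2=f_2$ and $g_3=f_3$, while $g_1$ can be chosen freely of $f_1$. By Lemma~\ref{lem:dual},
\[
V(G)=D_\lambda J^{-1}D_\lambda^\top+\frac{\|\zeta_1\|^2}{\rho_0}+\frac{\|\zeta_2\|^2}{1+\rho_0}+\|\zeta_3\|^2 .
\]
If $G\in\mathcal A$, the sum of the target covariates determines their histogram. Then $\cH=L^2_0(G)$ and $I^*(u)=I(u)+\rho_0\|f_3\|^2$. It follows that $V^*(G)$ equals
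\[
V^-(G):=V(G)-\frac{\rho_0}{1+\rho_0}\|\zeta_3\|^2 .
\]
Let $G^\circ$ be uniform on $[0,2]$, and put $V^\circ=V(G^\circ)$. Since $q_{11}$ is not a quadratic, $0<V^-(G^\circ)<V^\circ$. Both $V$ and $V^-$ are weakly continuous near $G^\circ$. This proves the first claim.

\paragraph{A testing problem.}
At $G^\circ$, the maximizing direction $u=(g,a,v)$ from Lemma~\ref{lem:dual} has continuous $g$ and satisfies $\dot\theta(u)=I(u)=V^\circ$. At any other $G$, use the direction $u_G=(g-Gg,a,v)$.

Suppose that $\tilde\theta$ is regular with limit $\cN\{0,V^-(G)\}$ at every $G\in\mathcal A$. For a Lipschitz function $\chi:\R\to[0,1]$, put $\chi_N=\chi[\sqrt N\{\tilde\theta-\theta(G)\}]$ and
\[
\err_N(G)=\E_G\,\chi_N+\E_{\omega_N(u_G)}(1-\chi_N).
\]
Let $\Phi$ be the standard normal distribution function. If $G$ satisfies (C), then \eqref{eq:lan} and the Neyman--Pearson lemma give
\[
\liminf_N\err_N(G)\ge2\Phi\{-I(u_G)^{1/2}/2\}.
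\]
If $G\in\mathcal A$, regularity gives
\[
\lim_N\err_N(G)=\E\,\chi[\cN\{0,V^-(G)\}]+1-\E\,\chi[\cN\{\dot\theta(u_G),V^-(G)\}].
\]
Both right-hand sides are weakly continuous in $G$ near $G^\circ$. At $G^\circ$, the first equals $2\Phi(-\sqrt{V^\circ}/2)$. With $\chi$ the indicator of $(V^\circ/2,\infty)$, the second would equal $2\Phi[-V^\circ/\{2V^-(G^\circ)^{1/2}\}]$, which is strictly smaller. Fix a Lipschitz $\chi$ that preserves this strict inequality.

There are then a constant $c^*$ and a closed ball $\mathcal B$ around $G^\circ$, in a metric for weak convergence, on which (R1) holds and
\begin{equation}\label{eq:two}
\liminf_N\err_N(G)>c^*\ \text{ under (C)},\qquad
\lim_N\err_N(G)<c^*\ \text{ for }G\in\mathcal A .
\end{equation}

\paragraph{Construction of a contradicting law.}
For fixed large $N$, integrating out treatments and outcomes gives
\[
\err_N(G)=\int\Psi\{l_1,\ldots,l_{N+n_0};z(G)\}\,dG^{\otimes(N+n_0)} .
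\]
Here $z(G)$ is a finite vector of integrals of bounded continuous functions. The function $\Psi$ is bounded and measurable, and is locally Lipschitz in $z$ uniformly in the $l_i$. In particular, $\err_N$ is continuous in total variation.

We construct laws $G_j=\mu_j+2^{-j}G^\circ$ in the interior of $\mathcal B$, and sample sizes $N_1<N_2<\cdots$, such that $\err_{N_i}(G_j)>c^*$ for $i\le j$. Each $\mu_j$ will have finitely many atoms, linearly independent over the rationals. Start with $\mu_0=0$.

Given $G_j$, which satisfies (C), use \eqref{eq:two} to choose a larger sample size $N_{j+1}$ with $\err_{N_{j+1}}(G_j)>c^*$. Put
\[
\mu_{j+1}=\mu_j+2^{-j-1}G^\circ_k,
\]
where $G_k^\circ$ is the empirical law of $k$ independent draws from $G^\circ$. Almost surely, the atoms remain rationally independent. As $k\to\infty$, we have $G_{j+1}\to G_j$ weakly and $z(G_{j+1})\to z(G_j)$, in probability. By the weak law for V-statistics with a bounded kernel, $\err_{N_i}(G_{j+1})\to\err_{N_i}(G_j)$ in probability for each $i\le j+1$. Some $k$ and some realization therefore complete the induction.

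The laws $G_j$ converge in total variation to some $G_\infty\in\mathcal A\cap\mathcal B$. By continuity, $\err_{N_i}(G_\infty)\ge c^*$ for all $i$. This contradicts \eqref{eq:two}. \qed

\begin{thebibliography}{99}\small

\bibitem[arXiv:2612.47287(2026)]{bounds2026}
arXiv:2612.47287 (2026). Sharp bounds and inference for treatment effects in a population known only through aggregate data. Preprint.

\bibitem[Clarke and Ghosh(1995)]{clarke1995}
Clarke, B. and Ghosh, J.~K. (1995). Posterior convergence given the mean. \emph{Annals of Statistics}, 23, 2116--2144.

\bibitem[Courtade(2016)]{courtade2016}
Courtade, T.~A. (2016). Monotonicity of entropy and Fisher information: a quick proof via maximal correlation. arXiv:1610.04174.

\bibitem[Dahabreh et al.(2020)]{dahabreh2020}
Dahabreh, I.~J., Petito, L.~C., Robertson, S.~E., Hern\'an, M.~A. and Steingrimsson, J.~A. (2020). Toward causally interpretable meta-analysis: transporting inferences from multiple randomized trials to a new target population. \emph{Epidemiology}, 31, 334--344.

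\bibitem[Dembo et al.(2001)]{dembo2001}
Dembo, A., Kagan, A. and Shepp, L.~A. (2001). Remarks on the maximum correlation coefficient. \emph{Bernoulli}, 7, 343--350.

\bibitem[Hansen(1982)]{hansen1982}
Hansen, L.~P. (1982). Large sample properties of generalized method of moments estimators. \emph{Econometrica}, 50, 1029--1054.

\bibitem[Hu et al.(2022)]{hu2022}
Hu, W., Wang, R., Li, W. and Miao, W. (2022). Semiparametric efficient fusion of individual data and summary statistics. arXiv:2210.00200.

\bibitem[Huang et al.(2026)]{huang2026}
Huang, M.-Y., Qin, J. and Huang, C.-Y. (2026). Integration of individual participant and aggregate data under dataset shift: summary statistic comparison and scalable computation. arXiv:2603.01378.

\bibitem[Johnson(2019)]{johnson2020}
Johnson, O. (2019). Maximal correlation and the rate of Fisher information convergence in the central limit theorem. arXiv:1905.11913.

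\bibitem[Le et al.(2024)]{le2024}
Le, T.~T.~K., B\'eclin, M.-F., Afach, S. and Vo, T.~T. (2024). Transportability of aggregate trial results to an external environment in causally interpretable meta-analysis. arXiv preprint.

\bibitem[Phillippo et al.(2020)]{phillippo2020}
Phillippo, D.~M., Dias, S., Ades, A.~E., et al. (2020). Multilevel network meta-regression for population-adjusted treatment comparisons. \emph{Journal of the Royal Statistical Society, Series A}, 183, 1189--1210.

\bibitem[Prentice and Pyke(1979)]{prentice1979}
Prentice, R.~L. and Pyke, R. (1979). Logistic disease incidence models and case-control studies. \emph{Biometrika}, 66, 403--411.

\bibitem[Ritov and Bickel(1990)]{ritov1990}
Ritov, Y. and Bickel, P.~J. (1990). Achieving information bounds in non and semiparametric models. \emph{Annals of Statistics}, 18, 925--938.

\bibitem[Roma et al.(2026)]{roma2026}
Roma, E., Beclin, M.-F., Remiro-Az\'ocar, A., Yang, S. and Vo, T.-T. (2026). Augmenting matching-adjusted indirect comparisons under simple and covariate-adaptive randomization schemes. arXiv:2612.31754.

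\bibitem[Sheng et al.(2026)]{sheng2026}
Sheng, Y., Sun, Y. and Huang, C.-Y. (2026). Transportable inference using target population summary statistics under covariate shift. arXiv:2603.02474.

\bibitem[Signorovitch et al.(2010)]{signorovitch2010}
Signorovitch, J.~E., Wu, E.~Q., Yu, A.~P., et al. (2010). Comparative effectiveness without head-to-head trials. \emph{PharmacoEconomics}, 28, 935--945.

\bibitem[van der Vaart(1998)]{vdv1998}
van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[van der Vaart and Wellner(1996)]{vdvw1996}
van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem[Vo et al.(2019)]{vo2019}
Vo, T.-T., Porcher, R., Chaimani, A. and Vansteelandt, S. (2019). A novel approach for identifying and addressing case-mix heterogeneity in individual participant data meta-analysis. \emph{Research Synthesis Methods}, 10, 582--596.

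\bibitem[Vo et al.(2025)]{vo2025}
Vo, T.~T., Le, T.~T.~K., Afach, S. and Vansteelandt, S. (2025). Integration of aggregated data in causally interpretable meta-analysis by inverse weighting. arXiv:2503.05634.

\bibitem[Zhang et al.(2020)]{zhang2020}
Zhang, H., Deng, L., Schiffman, M., Qin, J. and Yu, K. (2020). Generalized integration model for improved statistical inference by leveraging external summary data. \emph{Biometrika}, 107, 689--703.

\end{thebibliography}
\end{document}
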